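\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CD}{\mathrm{CD}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\deff}{\operatorname{diam}_{\mathrm{eff}}}
\newcommand{\rad}{\operatorname{rad}}
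\newcommand{\Var}{\operatorname{Var}}
\newcommand{\avg}{\operatorname{avg}}

\title{On the Bonnet--Myers conjecture for the Bakry--\'Emery curvature of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected $D$-regular graph with Bakry--\'Emery curvature at least $K>0$ has diameter at most $2D/K$. Only hypercubes attain this bound, and they have $K=2$. Cushing, Kamtue, Koolen, Liu, M\"unch, and Peyerimhoff conjectured that for larger $K$ the bound improves to $D/(K-1)$. We disprove this conjecture in every diameter at least $4$; one counterexample has $32$ vertices. Moreover, we construct Cayley graphs of arbitrarily large curvature and diameter at least $2D/K-7(D/K)^{2/3}$, with $D/K\to\infty$.

We then show that $2/3$ is the optimal exponent. If $K\geq K_0>2$, then the radius of every such graph, and hence the diameter of every self-centered one, is at most $2D/K-c(D/K)^{2/3}$, where $c>0$ depends only on $K_0$. Finally, we prove that the radius can be asymptotic to $2D/K$ along a sequence of graphs with convergent $K$ if and only if the limit of $K$ is a positive even integer.
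\end{abstract}

\section{Introduction}
Diameter bounds are among the most basic consequences of positive curvature, on graphs as well as on manifolds. For the Bakry--\'Emery curvature of unweighted graphs, the extremal spaces are the hypercubes, and all of them have the same curvature. In this paper, we ask how much the diameter bound improves at the other values of the curvature.

\subsection{Continuous and discrete diameter comparison and rigidity}
By Myers' theorem \cite{Myers}, a complete $n$-dimensional Riemannian manifold with Ricci curvature at least $K>0$ has diameter at most $\pi\sqrt{(n-1)/K}$. Cheng \cite{Cheng} showed that equality characterizes the round sphere. The curvature dimension condition $\CD(K,\infty)$ of Bakry and \'Emery \cite{BE}, recalled in Definition~\ref{def:CD}, leads to discrete versions of both statements.

All graphs in this paper are finite, connected, simple, and unweighted, with at least two vertices, and we use the non-normalized Laplacian. We write $H_k$ for the $k$-dimensional hypercube, and $\mathcal K(G)$ for the largest $K$ such that $G$ satisfies $\CD(K,\infty)$.

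\begin{theorem}[{\cite[Corollary~2.2]{LMP2018}, \cite[Theorem~1.4]{LMP}}]\label{thm:LMP}
If a $D$-regular graph $G$ satisfies $\CD(K,\infty)$ with $K>0$, then
\begin{equation}\label{eq:BM}
 \diam(G)\leq\frac{2D}{K}.
\end{equation}
Equality holds if and only if $G\cong H_D$ and $K=2$.
\end{theorem}

M\"unch \cite[Appendix~A]{Munch} obtained the companion estimate for the \emph{effective diameter},
\begin{equation}\label{eq:eff}
 \deff(G):=\frac1{|V|^2}\sum_{x,y\in V}d(x,y)\leq\frac DK,
\end{equation}
again with equality only for hypercubes. Since an unweighted graph cannot be rescaled, one expects better bounds for $K>2$. Cushing, Kamtue, Koolen, Liu, M\"unch, and Peyerimhoff proposed the following one.

\begin{conjecture}[{\cite[Section~1]{CKKLMP}}]\label{conj}
Every $D$-regular graph $G$ satisfies
\begin{equation}\label{eq:conj}
 \mathcal K(G)\leq 1+\frac{D}{\diam(G)}.
\end{equation}
\end{conjecture}

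In \cite{CKKLMP} the inequality is divided by $D$ and stated for the normalized Laplacian. For $K>2$ it would improve \eqref{eq:BM} to $\diam(G)\leq D/(K-1)$, a gain of almost a factor of two when $K$ is large. It was proved in \cite{CKKLMP} for the regular graphs which are Bonnet--Myers sharp in the sense of Ollivier curvature. The classification of these graphs was recently completed in \cite{DKLZ}, and all of them attain equality in \eqref{eq:conj}.

The value $K=2$ is also distinguished by the Lichnerowicz estimate $\lambda_1\geq K$. Ding, Liu, and Zhou proved the following theorem; see \cite{DLZ2} for the irregular case.

\begin{theorem}[{\cite[Theorems~1.3 and~4.1]{DLZ}}]\label{thm:DLZ}
If a regular graph $G$ satisfies $\CD(K,\infty)$ and $\lambda_1=K>0$, then $K=2$ and $G$ is a hypercube bundle.
\end{theorem}

\subsection{Main results}
We first show that Conjecture~\ref{conj} is false, and that the constant $2$ in \eqref{eq:BM} cannot be lowered however large the curvature is.

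\begin{theorem}\label{thm:counter}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $k\geq4$, the strong product $H_k\boxtimes K_2$ has diameter $k$ and violates \eqref{eq:conj}.
\item For all integers $n\geq2$ and $q\geq1$, there is a Cayley graph $X_{n,q}$ of degree $D\geq q^3$ which satisfies $\CD(K,\infty)$ with $K=2n-1/q$, has $\lambda_1\leq2n$, and obeys
\[
 \min\{\diam(X_{n,q}),\,2\deff(X_{n,q})\}\geq\frac{2D}{K}-7\Bigl(\frac DK\Bigr)^{2/3}.
\]
\end{enumerate}
\end{theorem}

In particular, no inequality $\mathcal K(G)\leq C+\theta D/\diam(G)$ with constants $C$ and $\theta<2$ holds for all regular graphs. Nevertheless, curvature larger than $2$ does force an improvement. Our main result shows that it has exactly the order appearing in Theorem~\ref{thm:counter}.

\begin{theorem}\label{thm:main}
For every $K_0>2$ there exists $c=c(K_0)>0$ such that every $D$-regular graph $G$ satisfying $\CD(K,\infty)$ with $K\geq K_0$ obeys
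\[
 \deff(G)\leq\frac DK-c\Bigl(\frac DK\Bigr)^{2/3}.
\]
\end{theorem}

The curvature of $X_{n,q}$ tends to an even integer as $q\to\infty$. This is forced as well.

\begin{theorem}\label{thm:quant}
Let $K\in[0,\infty)$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $D_j$-regular graphs $G_j$ satisfying $\CD(K_j,\infty)$ with $K_j>0$, such that $K_j\to K$ and $K_j\deff(G_j)/D_j\to1$.
\item $K$ is a positive even integer.
\end{enumerate}
\end{theorem}

Let $\rad(G)=\min_x\max_yd(x,y)$. A graph is \emph{self-centered} if $\rad(G)=\diam(G)$, as is the case for every vertex-transitive graph.

\begin{corollary}\label{cor:radius}
Under the assumptions of Theorem~\ref{thm:main},
\[
 \rad(G)\leq\frac{2D}K-c\Bigl(\frac DK\Bigr)^{2/3}.
\]
Hence the same bound holds for $\diam(G)$ if $G$ is self-centered. The exponent $2/3$ cannot be increased for any $K_0$. Moreover, Theorem~\ref{thm:quant} remains true with $\rad(G_j)/2$ in place of $\deff(G_j)$.
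\end{corollary}

We do not know whether these statements extend to the diameter of graphs which are not self-centered. We also answer, in Example~\ref{ex:equality}, a question from \cite{CKKLMP} on equality in \eqref{eq:conj}.

\subsection{Continuous versus discrete almost rigidity}
In a fixed dimension, a manifold with almost maximal diameter need not be a sphere \cite{Anderson}, whereas almost maximal radius forces it to be Gromov--Hausdorff close to the round sphere \cite{Colding}. By scaling, the value of $K$ plays no role in these results. For graphs, the maximal radius $2D/K$ is attained at the single value $K=2$, and it is approached at the values $2,4,6,\ldots$ and at no other finite value. The graphs $X_{n,q}$ also satisfy $\lambda_1-K\leq1/q$. Thus the conclusion $K=2$ of Theorem~\ref{thm:DLZ} is not stable uniformly in the degree.

\subsection{Proof strategy}
Our starting point is the mechanism behind Theorem~\ref{thm:DLZ}. In \cite{DLZ}, an edge is called collapsed if every sharp eigenfunction takes the same value at its two ends, and visible otherwise. A sharp eigenfunction lies in the kernel of the semidefinite form $\Gamma_2-K\Gamma$. Pairing its gradient with the all-one vector through the curvature matrix shows that no visible edge lies in a triangle \cite[Proposition~5.6]{DLZ}.

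If the function is only almost sharp, this pairing is controlled by the Cauchy--Schwarz inequality, with an error which grows with the total number of triangles at a vertex. A collapsed clique of order $M$ supplies about $M^2/2$ triangles and adds less than $M$ to the degree. Visible triangles therefore become possible at little cost when $\sqrt{KD}\ll M\ll D$. This gives the graphs $X_{n,q}$.

For Theorem~\ref{thm:main} we show that no graph does better. Write $\deff(G)=(1-\delta)D/K$. In place of eigenfunctions we use the potentials of all distance functions, and an exact identity shows that they are almost sharp. We again split the edges into two classes. Only $O(\delta D)$ edges per vertex are collapsed, and a visible edge lies on average in at most about $K-2$ triangles. The pairing above would vanish if this number were $2(K-2)$. The discrepancy must be absorbed by the Cauchy--Schwarz error, which gives $\delta^3D\geq cK$.

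For Theorem~\ref{thm:quant} we prove that, for most edges $xy$, the function $d(\cdot,y)-d(\cdot,x)$ is locally close to a $K$-eigenfunction with values $\pm1$. Such an eigenfunction changes sign along exactly $K/2$ edges at each vertex.

\section{Preliminary}
Let $G=(V,E)$ be a $D$-regular graph with distance $d$, and put $d_o=d(o,\cdot)$. For an edge $xy$, let $T_{xy}$ be the number of common neighbours of $x$ and $y$. For $f,g:V\to\R$, put
\[
 \nabla_{xy}f=f(y)-f(x),\qquad Lf(x)=\sum_{y\sim x}\nabla_{xy}f,\qquad
 (\nabla f\cdot\nabla g)(x)=\sum_{y\sim x}\nabla_{xy}f\,\nabla_{xy}g,
\]
and $|\nabla f|^2=\nabla f\cdot\nabla f$. The smallest positive eigenvalue of $-L$ is $\lambda_1$. We write $\avg_o$ for the uniform average over $o\in V$, and $\langle\,\cdot\,\rangle$ for the uniform average over the $D|V|$ oriented edges $(x,y)$. Set
\[
 2\Gamma(f,g)=\nabla f\cdot\nabla g,\qquad
 2\Gamma_2(f,g)=L\Gamma(f,g)-\Gamma(f,Lg)-\Gamma(g,Lf).
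\]
A repeated argument of a bilinear form is written only once.

\begin{definition}\label{def:CD}
The graph $G$ satisfies $\CD(K,\infty)$ if the form $\B:=\Gamma_2-K\Gamma$ obeys $\B(f)(x)\geq0$ for all $f:V\to\R$ and all $x\in V$.
\end{definition}

The definition of $\Gamma_2$ can be rewritten as
\begin{equation}\label{eq:Bochner}
 L|\nabla f|^2=4\B(f)+2\nabla f\cdot\nabla(Lf+Kf).
\end{equation}

For $K>0$ we use the \emph{rescaled} heat semigroup $P_t=e^{tL/K}$. Its kernel $p_t(x,y)$ is symmetric and stochastic, and it is positive for $t>0$. Put $\Var_tf=P_t(f^2)-(P_tf)^2$. In this normalization, the gradient estimate and the local Poincar\'e inequalities read as follows.

\begin{lemma}[{\cite[Theorem~4.7.2]{BGL}; see \cite{LinLiu} for graphs}]
If $G$ satisfies $\CD(K,\infty)$ with $K>0$, then for all $f$ and all $t>0$,
\begin{align}
 |\nabla P_tf|^2&\leq e^{-2t}P_t|\nabla f|^2,\label{eq:grad}\\
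 |\nabla P_tf|^2&\leq\frac{2K}{e^{2t}-1}\Var_tf,\label{eq:rev}\\
 \Var_tf&\leq\frac{1-e^{-2t}}{2K}P_t|\nabla f|^2.\label{eq:Poin}
\end{align}
\end{lemma}

Letting $t\to\infty$ in \eqref{eq:Poin} gives the Poincar\'e inequality for the uniform measure, that is, $\lambda_1\geq K$.

The estimate \eqref{eq:rev} is used in \cite{DLZ3} to compare the heat kernels at the two ends of an edge. Triangles improve this comparison. Indeed, for every edge $xy$ and every $f$,
\begin{equation}\label{eq:edge}
\begin{aligned}
 |\nabla f|^2(x)+|\nabla f|^2(y)
 &\geq2(\nabla_{xy}f)^2+\sum_{z\sim x,\ z\sim y}\bigl((\nabla_{xz}f)^2+(\nabla_{zy}f)^2\bigr)\\
 &\geq\Bigl(2+\frac{T_{xy}}2\Bigr)(\nabla_{xy}f)^2.
\end{aligned}
\end{equation}

The next lemma is the row-sum formula for the curvature matrix \cite{CKLP,DLZ}, expressed in terms of $\B$.

\begin{lemma}\label{lem:row}
Put $c_{xy}=2+T_{xy}/2-K$. Then $2\B(f,d_x)(x)=\sum_{y\sim x}c_{xy}\nabla_{xy}f$ for all $f$ and $x$.
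\end{lemma}
\begin{proof}
We have $(\nabla f\cdot\nabla d_x)(x)=Lf(x)$, and for $y\sim x$,
\[
 (\nabla f\cdot\nabla d_x)(y)=Lf(y)+2\nabla_{xy}f-\sum_{z\sim x,\ z\sim y}\nabla_{yz}f.
\]
The last term cancels on summation over $y$. Hence $L(\nabla f\cdot\nabla d_x)(x)=L^2f(x)+2Lf(x)$. Moreover, $(\nabla d_x\cdot\nabla Lf)(x)=L^2f(x)$ and $\nabla_{xy}Ld_x=-2-T_{xy}$. Therefore $4\Gamma_2(f,d_x)(x)=\sum_{y\sim x}(4+T_{xy})\nabla_{xy}f$, which gives the claim.
\end{proof}

\section{Hypercubes with collapsed cliques}
In this section we prove Theorem~\ref{thm:counter}. Let $M\geq2$ be a power of two, and let $\F_M$ be the field with $M$ elements. Let $A_1,\ldots,A_k$ be subsets of $\F_M$ of the same size $n\geq2$. Assume that for every nonzero $h\in\F_M$ there are exactly $\rho$ pairs $(i,\{a,a'\})$ with $a,a'\in A_i$ and $a+a'=h$. Let $X$ be the Cayley graph of the additive group $\F_2^k\times\F_M$ with generating set $S=S_{\vis}\cup S_{\col}$, where
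\[
 S_{\vis}=\bigcup_{i=1}^k\{e_i\}\times A_i,\qquad S_{\col}=\{0\}\times(\F_M\setminus\{0\}).
\]
Then $X$ is connected and has degree $D=nk+M-1$. The projection to $\F_2^k$ contracts the edges given by $S_{\col}$ and maps the other edges to edges of $H_k$. The function $(x,a)\mapsto(-1)^{x_1}$ is an eigenfunction of $-L$ with eigenvalue $2n$. Hence
\begin{equation}\label{eq:Xbasic}
 \diam(X)\geq k,\qquad\deff(X)\geq\frac k2,\qquad\lambda_1(X)\leq2n.
\end{equation}

\begin{proposition}\label{prop:X}
For every $\varepsilon>0$,
\[
 \mathcal K(X)\geq\min\Bigl\{2n-(n-1)\varepsilon,\ \frac M2+1+\rho\Bigl(3-\frac2\varepsilon\Bigr)\Bigr\}.
\]
\end{proposition}
\begin{proof}
It suffices to work at the vertex $0$ with a function satisfying $f(0)=0$. The differences $\partial_sf=f(\cdot+s)-f$ commute with $L$. This gives the standard formula $2\Gamma_2(f)=\sum_{s\in S}\Gamma(\partial_sf)$ for abelian Cayley graphs (cf.\ \cite{KKRT}). Thus
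\[
 2\Gamma_2(f)(0)=\frac12\sum_{s,s'\in S}\bigl(f(s+s')-f(s)-f(s')\bigr)^2,\qquad
 2\Gamma(f)(0)=\sum_{s\in S}f(s)^2.
\]
The terms with $s=s'$ contribute $2\sum_sf(s)^2$ to $2\Gamma_2(f)(0)$. Call a three-element subset of $S$ with sum zero a line. Two generators lie on at most one line. If $f$ takes the values $\alpha,\beta,\zeta$ on a line, then its six ordered pairs contribute
\begin{align*}
 Q&=(\alpha-\beta-\zeta)^2+(\beta-\alpha-\zeta)^2+(\zeta-\alpha-\beta)^2\\
 &=\alpha^2+\beta^2+\zeta^2+(\alpha-\beta)^2+(\alpha-\zeta)^2+(\beta-\zeta)^2.
\end{align*}

Each element of $S_{\col}$ lies on $M/2-1$ lines contained in $S_{\col}$. For these lines we use $Q\geq\alpha^2+\beta^2+\zeta^2$. Next consider the lines $\{(e_i,a),(e_i,a'),(0,a+a')\}$, with $\zeta=f(0,a+a')$. Each element of $S_{\vis}$ lies on $n-1$ of them, and each element of $S_{\col}$ lies on $\rho$ of them. Since $(\alpha-\zeta)^2\geq(1-\varepsilon)\alpha^2+(1-1/\varepsilon)\zeta^2$, and likewise for $\beta$, we have
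\[
 Q\geq(2-\varepsilon)(\alpha^2+\beta^2)+\Bigl(3-\frac2\varepsilon\Bigr)\zeta^2.
\]
Discarding all remaining terms, we obtain
\[
 2\Gamma_2(f)(0)\geq\bigl(2n-(n-1)\varepsilon\bigr)\sum_{s\in S_{\vis}}f(s)^2
 +\Bigl(\frac M2+1+\rho\Bigl(3-\frac2\varepsilon\Bigr)\Bigr)\sum_{s\in S_{\col}}f(s)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
(i) Take $M=n=2$ and $A_i=\F_2$, so that $\rho=k$. Then $X=H_k\boxtimes K_2$ has $2^{k+1}$ vertices, degree $2k+1$, and diameter $k$. Let $\varepsilon=\sqrt{33}-5$, so that $3-2/\varepsilon=(7-\sqrt{33})/4>0$. For $k\geq4$, Proposition~\ref{prop:X} gives
\[
 \mathcal K(X)\geq9-\sqrt{33}>\frac{13}4\geq1+\frac{2k+1}k.
\]
The strict inequality holds because $16\cdot33=528<23^2$.

(ii) Let $M$ be the power of two with $4q^2n^3\leq M<8q^2n^3$, and put $k=q(M-1)$. Fix $A\subset\F_M$ with $|A|=n$. Let $A_i=\theta_iA$, where $\theta_1,\ldots,\theta_k$ runs $q$ times through $\F_M\setminus\{0\}$. For distinct $a,a'\in A$ and $h\neq0$, the equation $\theta(a+a')=h$ has exactly one solution. Hence $\rho=qn(n-1)/2$. Denote the resulting graph by $X_{n,q}$. Its degree is $D=k(n+1/q)\geq q^3$.

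Take $\varepsilon=1/(qn)$ in Proposition~\ref{prop:X}. The first entry of the minimum is at least $K=2n-1/q$, and the second is at least $M/2-q^2n^3\geq q^2n^3\geq2n$. So $X_{n,q}$ satisfies $\CD(K,\infty)$. Since $k<8(qn)^3$ and $k\leq2D/K$,
\[
 \frac{2D}K-k=\frac{3k}{2qn-1}\leq\frac{2k}{qn}\leq4k^{2/3}\leq7\Bigl(\frac DK\Bigr)^{2/3}.
\]
The assertion now follows from \eqref{eq:Xbasic}.
\end{proof}

\section{Potentials of distance functions}\label{sec:potential}
From now on, $G$ is a $D$-regular graph satisfying $\CD(K,\infty)$ with $K>0$. Put
\[
 \ell=\frac DK,\qquad m(o)=\avg_xd(o,x),\qquad\delta_o=1-\frac{m(o)}\ell,\qquad
 \delta=\avg_o\delta_o=1-\frac{\deff(G)}\ell.
\]
In the equality case of \eqref{eq:BM}, a shifted distance function is a sharp eigenfunction \cite{LMP}. This section gives a quantitative substitute for that fact. Define
\[
 U_o=\int_0^\infty\bigl(P_td_o-m(o)\bigr)\,dt,\qquad R_o=U_o-d_o.
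\]
Since $|\nabla d_o|^2\leq D$, the estimate \eqref{eq:grad} gives $|\nabla U_o|^2\leq D$. Moreover,
\begin{equation}\label{eq:LU}
 LU_o=K\bigl(m(o)-d_o\bigr),\qquad\text{that is,}\qquad(L/K+1)U_o=R_o+m(o).
\end{equation}
Set
\[
 \Phi_o=\frac1D\Bigl(\frac4K\B(U_o)+\bigl(D-|\nabla d_o|^2\bigr)+|\nabla R_o|^2\Bigr),\qquad
 \varphi(t)=\avg_oP_t\Phi_o(o).
\]
Each of the three terms in $\Phi_o$ is nonnegative.

\begin{proposition}[Deficit identity]\label{prop:deficit}
For every $o\in V$,
\[
 2\delta_o=\frac1D|\nabla R_o|^2(o)+\int_0^\infty e^{-t}P_t\Phi_o(o)\,dt.
\]
In particular, $0\leq\delta_o\leq1$ and $\int_0^\infty e^{-t}\varphi(t)\,dt\leq2\delta$.
\end{proposition}
\begin{proof}
By \eqref{eq:Bochner} and \eqref{eq:LU},
\[
 \frac1KL|\nabla U_o|^2=\frac4K\B(U_o)+2\nabla U_o\cdot\nabla R_o
 =\frac4K\B(U_o)+|\nabla U_o|^2+|\nabla R_o|^2-|\nabla d_o|^2.
\]
Thus $N=D-|\nabla U_o|^2$ solves $(1-L/K)N=D\Phi_o$, and so $N=D\int_0^\infty e^{-t}P_t\Phi_o\,dt$. At the vertex $o$, all increments of $d_o$ equal $1$, and $LU_o(o)=(1-\delta_o)D$. Hence
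\[
 |\nabla R_o|^2(o)=|\nabla U_o|^2(o)-2LU_o(o)+D=2\delta_oD-N(o).\qedhere
\]
\end{proof}

We regard a family $F=(F_o)_{o\in V}$ of functions as the matrix $F(o,x)=F_o(x)$. In particular, $d$, $U$ and $R$ are matrices. The rows of $FP_s$ are the functions $P_sF_o$, while the rows of $P_sF$ are convex combinations of the rows of $F$. Let $\nabla_{xy}F$ be the function $o\mapsto\nabla_{xy}F_o$. For $t\geq0$, define a seminorm by
\begin{equation}\label{eq:norm}
 \|F\|_t^2=\frac1D\avg_oP_t|\nabla F_o|^2(o)=\bigl\langle P_t\bigl((\nabla_{xy}F)^2\bigr)(x)\bigr\rangle.
\end{equation}
The two expressions agree because $p_t$ is symmetric. Of particular importance are the functions
\[
 \sigma_{xy}=\nabla_{xy}d=d_y-d_x,
\]
which take values in $\{-1,0,1\}$. By Proposition~\ref{prop:deficit} and the definition of $\varphi$,
\begin{equation}\label{eq:small}
 \|R\|_0^2\leq2\delta,\qquad\|R\|_t^2\leq\varphi(t),\qquad
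 \bigl\langle P_t(1-\sigma_{xy}^2)(x)\bigr\rangle=1-\|d\|_t^2\leq\varphi(t).
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $s,t\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every matrix $F$, we have $\|e^sFP_s\|_t\leq\|F\|_{t+s}$ and $\|P_sF\|_t\leq\|F\|_{t+s}$.
\item If $(L/K+1)W_o-F_o$ is constant for each $o$, then $\|e^sWP_s-W\|_t\leq\int_t^{t+s}\|F\|_u\,du$.
\item $\|e^sdP_s-d\|_t\leq\|R\|_t+\|R\|_{t+s}+\sqrt{2e^{t+s}\delta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality in (i) follows from \eqref{eq:grad}. The second follows from Jensen's inequality and $\sum_op_s(o,o')p_t(o,x)=p_{t+s}(o',x)$. In (ii), the derivative of $e^uP_uW_o$ in $u$ differs from $e^uP_uF_o$ by a constant function. We integrate over $[0,s]$ and apply (i). For (iii), write $d=U-R$, and apply (ii) to $U$ and (i) to $R$. Finally, $\int_0^{t+s}\|R\|_u\,du\leq\sqrt{2e^{t+s}\delta}$ by the Cauchy--Schwarz inequality and Proposition~\ref{prop:deficit}.
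\end{proof}

\section{The sharp correction term}
In this section we prove Theorem~\ref{thm:main}. Assume $K\geq K_0>2$, and put
\[
 \gamma=\frac1{10}\Bigl(1-\frac2{K_0}\Bigr),\qquad\Lambda=\frac{16}{\gamma^2}.
\]
Then $0<\gamma<1/10$ and $K-2\geq10\gamma K$. The letter $C$ denotes positive constants which depend only on $K_0$ and may change from line to line.

\subsection{Visible and collapsed edges}
Let $\tau$ be given by $e^{-2\tau}=\gamma$. By Proposition~\ref{prop:deficit}, we can fix $t\in[\tau,\tau+1]$ with $\varphi(t)\leq2e^{\tau+1}\delta$. Then
\begin{equation}\label{eq:time}
 \varphi(t)\leq C\delta,\qquad e^t\leq C,\qquad\frac{2K}{e^{2t}-1}\leq K.
\end{equation}
For an oriented edge $(x,y)$, set
\[
 g_{xy}=e^tP_t\sigma_{xy},\qquad w_{xy}=g_{xy}(x)-g_{xy}(y).
\]
With $F=e^tdP_t-d$, we have $w_{xy}-2=\nabla_{xy}F_x+\nabla_{yx}F_y$. Hence Lemma~\ref{lem:kernel}(iii) and \eqref{eq:small} give
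\begin{equation}\label{eq:w}
 \langle(w-2)^2\rangle\leq4\|F\|_0^2\leq C\delta.
\end{equation}
By \eqref{eq:rev} and \eqref{eq:edge},
\begin{equation}\label{eq:g}
 |\nabla g_{xy}|^2\leq\frac{2K}{1-\gamma}\ \text{ on }V,\qquad
 T_{uv}(\nabla_{uv}g_{xy})^2\leq16K\ \text{ for every edge }uv.
\end{equation}

\begin{definition}
An edge $uv$ is \emph{collapsed} if $T_{uv}\geq\Lambda K$, and \emph{visible} otherwise. The indicator functions of the two classes are $\one_{\col}$ and $\one_{\vis}$.
\end{definition}

By \eqref{eq:g}, every function $g_{xy}$ varies by at most $\gamma$ along every collapsed edge. So this is an approximate version of the decomposition in \cite{DLZ}.

\begin{lemma}\label{lem:collapsed}
We have $\langle\one_{\col}\rangle\leq16\delta$ and $\langle T\rangle\leq CK(1+\delta^2\ell)$.
\end{lemma}
\begin{proof}
Let $xy$ be collapsed. By \eqref{eq:rev} and \eqref{eq:edge},
\begin{align*}
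 \nabla_{xy}U_x+\nabla_{yx}U_y&=\int_0^\infty\bigl(P_u\sigma_{xy}(x)-P_u\sigma_{xy}(y)\bigr)\,du\\
 &\leq\sqrt{\frac{8K}{T_{xy}}}\int_0^\infty\frac{du}{\sqrt{e^{2u}-1}}
 \leq\frac\pi2\sqrt{\frac8\Lambda}\leq1.
\end{align*}
Thus $\nabla_{xy}R_x+\nabla_{yx}R_y\leq-1$. We orient the edge away from an endpoint, say $x$, for which $\nabla_{xy}R_x\leq-1/2$. By Proposition~\ref{prop:deficit}, the resulting out-degrees satisfy
\[
 k_x\leq4|\nabla R_x|^2(x)\leq8\delta_xD.
\]
Summing over $x$ and dividing by $|E|=D|V|/2$ gives the first assertion.

Consider a triangle with three collapsed edges. If it is not cyclically oriented, we assign it to its source. Otherwise we assign it to one of its vertices of largest out-degree. A vertex $x$ receives at most $k_x^2$ triangles of each kind. Moreover, at most $\Lambda K|E|$ triangles contain a visible edge. Since $\langle T\rangle|E|$ is three times the number of triangles,
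\[
 \langle T\rangle\leq3\Lambda K+768\,D\avg_x\delta_x^2.
\]
The function $m$ is $1$-Lipschitz, so its variance is at most $\ell/2$ by the Poincar\'e inequality. Hence $\avg_x\delta_x^2\leq\delta^2+1/(2\ell)$. As $D=K\ell$, the second assertion follows.
\end{proof}

\subsection{Visible triangles}
\begin{lemma}\label{lem:visible}
We have $\langle T\one_{\vis}\rangle\leq K-2+4\gamma K+CK\sqrt\delta$.
\end{lemma}
\begin{proof}
For a visible edge $xy$, write $T_{xy}=T'_{xy}+T''_{xy}$, where $T'_{xy}$ counts the common neighbours $z$ for which $xz$ or $zy$ is collapsed.

Suppose that $w_{xy}\geq2-\gamma$. If $z$ is counted by $T'_{xy}$, then $g_{xy}$ varies by at most $\gamma$ along one of the edges $xz$ and $zy$, and therefore by at least $2-2\gamma$ along the other. The first inequality in \eqref{eq:edge}, together with \eqref{eq:g}, yields
\[
 (2+T'_{xy})(2-2\gamma)^2\leq\frac{4K}{1-\gamma}.
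\]
Since $(1-\gamma)^{-3}\leq1+4\gamma$, we obtain $T'_{xy}\leq K-2+4\gamma K$. By \eqref{eq:w}, the proportion of edges with $w_{xy}<2-\gamma$ is at most $C\delta$. On those which are visible we use $T'_{xy}\leq\Lambda K$. Therefore
\[
 \langle T'\one_{\vis}\rangle\leq K-2+4\gamma K+CK\delta.
\]

It remains to bound $T''$. Put $h_{xy}=h_{yx}=P_t(1-\sigma_{xy}^2)$. By \eqref{eq:small} and \eqref{eq:time}, $\langle h_{xy}(x)\rangle\leq C\delta$. Since $1-\sigma_{xy}^2$ takes values in $\{0,1\}$, \eqref{eq:rev} and \eqref{eq:time} give $|\nabla h_{xy}|^2\leq Kh_{xy}$. For a visible edge $xy$ it follows that
\begin{equation}\label{eq:h}
 \sum_{z\sim x,\ z\sim y}h_{xy}(z)\leq T_{xy}h_{xy}(x)+\sqrt{T_{xy}}\,|\nabla h_{xy}|(x)
 \leq\Lambda Kh_{xy}(x)+K\sqrt{\Lambda h_{xy}(x)}.
\end{equation}
Given a triangle $xyz$ and a vertex $o$, two of the vertices $x,y,z$ have the same distance from $o$. Hence
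\[
 1\leq h_{xy}(z)+h_{zx}(z)+h_{zy}(z).
\]
We sum this inequality over all ordered triangles $(x,y,z)$ with three visible edges. For the first term we use \eqref{eq:h}. For the other two we use that a visible edge lies in at most $\Lambda K$ triangles. This gives
\[
 \langle T''\one_{\vis}\rangle\leq3\Lambda K\langle h_{xy}(x)\rangle+K\sqrt{\Lambda\langle h_{xy}(x)\rangle}\leq CK\sqrt\delta.\qedhere
\]
\end{proof}

We now pair the potentials with the distance functions. Put $\epsilon=\sqrt{\delta+\delta^3\ell}$. By Lemma~\ref{lem:collapsed},
\begin{equation}\label{eq:eps}
 \sqrt\delta\leq\epsilon,\qquad\sqrt{\delta K(K+\langle T\rangle)}\leq CK\epsilon.
\end{equation}

\begin{lemma}\label{lem:pairing}
With $c_{xy}=2+T_{xy}/2-K$, we have $|\langle c_{xy}w_{xy}\rangle|\leq CK\epsilon$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:row} gives $2\B(d_x)(x)=\sum_{y\sim x}c_{xy}\leq\frac12\sum_{y\sim x}T_{xy}$. By the same lemma and the Cauchy--Schwarz inequality for the semidefinite form $\B(\cdot,\cdot)(x)$,
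\[
 \Bigl(\sum_{y\sim x}c_{xy}\nabla_{xy}U_o\Bigr)^2\leq4\B(U_o)(x)\,\B(d_x)(x)
 \leq\frac{KD}4\Phi_o(x)\sum_{y\sim x}T_{xy}.
\]
We take square roots, average over $(x,o)$ with the weights $p_t(x,o)/|V|$, and apply the Cauchy--Schwarz inequality again. We obtain
\[
 \bigl|\langle c_{xy}P_t(\nabla_{xy}U)(x)\rangle\bigr|\leq\frac12\sqrt{K\varphi(t)\langle T\rangle}\leq CK\epsilon.
\]
Reversing an edge preserves $c_{xy}$ and changes the sign of $\nabla_{xy}U=\sigma_{xy}+\nabla_{xy}R$. Hence
\[
 2\langle c_{xy}P_t(\nabla_{xy}U)(x)\rangle=e^{-t}\langle c_{xy}w_{xy}\rangle+\langle c_{xy}r_{xy}\rangle,
\]
where $r_{xy}=P_t(\nabla_{xy}R)(x)-P_t(\nabla_{xy}R)(y)$. Since $e^t\leq C$, it suffices to bound the last term.

Let $b_{xy}$ be the sum of the values of $P_t((\nabla_{xy}R)^2)$ at $x$ and at $y$. Then $\langle b\rangle=2\|R\|_t^2\leq C\delta$. Jensen's inequality gives $r^2\leq2b$. The estimates \eqref{eq:rev}, \eqref{eq:edge} and \eqref{eq:time} give $(2+T/2)r^2\leq Kb$. Thus $|c_{xy}|r_{xy}^2\leq3Kb_{xy}$, and by \eqref{eq:eps},
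\[
 |\langle c_{xy}r_{xy}\rangle|\leq\sqrt{\langle|c_{xy}|\rangle}\sqrt{3K\langle b\rangle}\leq CK\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:g}, we have $T|w|\leq4\sqrt{KT}$ on every edge. So Lemma~\ref{lem:collapsed} and \eqref{eq:eps} give
\[
 \langle Tw\one_{\col}\rangle\leq4\sqrt{K\langle T\rangle\langle\one_{\col}\rangle}\leq CK\epsilon.
\]
By \eqref{eq:w} and Lemma~\ref{lem:visible}, we have $\langle w\rangle\geq2-C\epsilon$ and
\[
 \langle Tw\one_{\vis}\rangle\leq2\langle T\one_{\vis}\rangle+\Lambda K\langle|w-2|\rangle
 \leq2(K-2)+8\gamma K+CK\epsilon.
\]
Consequently,
\[
 \langle c_{xy}w_{xy}\rangle=\frac12\langle Tw\rangle-(K-2)\langle w\rangle
 \leq-(K-2)+4\gamma K+CK\epsilon\leq-6\gamma K+CK\epsilon.
\]
Comparing with Lemma~\ref{lem:pairing}, we find $\delta+\delta^3\ell=\epsilon^2\geq1/C$. Since $\ell\geq1/2$ by \eqref{eq:BM}, this implies $\delta\geq c\,\ell^{-1/3}$ with $c=c(K_0)>0$. Hence $\deff(G)=(1-\delta)\ell\leq\ell-c\,\ell^{2/3}$.
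\end{proof}

\section{Asymptotic curvature-value rigidity}
In this section we prove Theorem~\ref{thm:quant}. We consider a sequence of graphs as in Section~\ref{sec:potential} with $\delta\to0$. We omit the index of the sequence, and all limits are taken along it. By Proposition~\ref{prop:deficit}, we may pass to a subsequence such that $\varphi(t)\to0$ for all $t$ in a set $\mathcal T\subset(0,\infty)$ of full measure. Let $\mathbb E_t$ be the expectation for the symmetric probability measure $p_t(o,x)/|V|$ on $V\times V$.

\subsection{Exchanging the two variables}
Lemma~\ref{lem:kernel}(iii) describes the heat flow of $d(o,x)$ in the variable $x$, in which the gradient is taken. To study the functions $\sigma_{xy}$, we need the same statement for the heat flow in $o$. The first step uses near equality in the Cram\'er--Rao inequality.

\begin{lemma}\label{lem:mean}
For $t\in\mathcal T$, the function $\mu_t(o)=P_td_o(o)$ satisfies $\Var(\mu_t)/\ell\to0$, where $\Var$ is the variance for the uniform measure.
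\end{lemma}
\begin{proof}
Let $Y(o,x)=\partial_t\log p_t(o,x)$. This matrix is symmetric, and $P_t(Y_of)(o)=LP_tf(o)/K$ for every $f$. By \eqref{eq:rev},
\[
 \bigl(P_t(Y_of)(o)\bigr)^2\leq\frac D{K^2}|\nabla P_tf|^2(o)\leq\frac{2\ell}{e^{2t}-1}P_t(f^2)(o).
\]
Taking $f=Y_o$ gives $\mathbb E_tY^2\leq2\ell/(e^{2t}-1)$. By \eqref{eq:Poin}, we have $\mathbb E_t(d(o,x)-\mu_t(o))^2\leq(1-e^{-2t})\ell/2$. Furthermore,
\[
 \mathbb E_t\bigl[Y(o,x)(d(o,x)-\mu_t(o))\bigr]=\frac1K\avg_oLP_td_o(o)\geq e^{-t}\ell\bigl(1-\|e^tdP_t-d\|_0\bigr).
\]
Expanding the square and inserting these three estimates, we obtain
\[
 \frac1\ell\,\mathbb E_t\bigl(d(o,x)-\mu_t(o)-\sinh(t)\,Y(o,x)\bigr)^2\leq(1-e^{-2t})\|e^tdP_t-d\|_0.
\]
The right-hand side tends to zero by Lemma~\ref{lem:kernel}(iii) and \eqref{eq:small}. Since $d$, $Y$ and $p_t$ are symmetric, the same bound holds with $\mu_t(x)$ in place of $\mu_t(o)$. Hence $\mathbb E_t(\mu_t(o)-\mu_t(x))^2/\ell\to0$. Finally, $\lambda_1\geq K$ gives $\mathbb E_t(\mu_t(o)-\mu_t(x))^2\geq2(1-e^{-t})\Var(\mu_t)$.
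\end{proof}

\begin{proposition}\label{prop:transpose}
If $s>0$ and $r,r+s\in\mathcal T$, then $\|e^sP_sd-d\|_r\to0$.
\end{proposition}
\begin{proof}
Let $F=e^sdP_s-d$, and let $Z=e^sP_sd-d$ be its transpose. The variance of $F$ under $\mathbb E_r$ equals
\[
 \avg_o\Var_rF_o(o)+\Var(e^s\mu_{r+s}-\mu_r).
\]
By \eqref{eq:Poin}, the first term is at most $\ell\|F\|_r^2/2$. Hence the sum, divided by $\ell$, tends to zero by Lemmas~\ref{lem:kernel}(iii) and~\ref{lem:mean}. By symmetry, $Z$ has the same variance under $\mathbb E_r$ as $F$. In particular, $\avg_o\Var_rZ_o(o)/\ell\to0$, and \eqref{eq:rev} gives $\|ZP_r\|_0\to0$.

Put $W=e^sP_sU-U$ and $R'=e^sP_sR-R$. Then $W=Z+R'$, and $(L/K+1)W_o-R'_o$ is constant for each $o$ by \eqref{eq:LU}. Lemma~\ref{lem:kernel}(i) gives
\[
 \|W\|_u\leq e^s+1,\qquad\|R'\|_u\leq e^s\sqrt{\varphi(u+s)}+\sqrt{\varphi(u)}.
\]
Thus $\|R'\|_r\to0$ and $\int_0^r\|R'\|_u\,du\to0$. By Lemma~\ref{lem:kernel}(i) and (ii),
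\[
 \|W\|_0\leq e^r\|ZP_r\|_0+\|R'\|_r+\int_0^r\|R'\|_u\,du\to0.
\]
Since $f\mapsto\B(f)(x)$ is a nonnegative quadratic form,
\[
 \B(W_o)\leq2e^{2s}\sum_{o'}p_s(o,o')\B(U_{o'})+2\B(U_o).
\]
Together with \eqref{eq:Bochner}, this yields
\begin{align*}
 \frac{d}{du}\|W\|_u^2&=\frac1D\avg_oP_u\Bigl(\frac4K\B(W_o)+2\nabla W_o\cdot\nabla R'_o\Bigr)(o)\\
 &\leq2e^{2s}\varphi(u+s)+2\varphi(u)+2(e^s+1)\|R'\|_u.
\end{align*}
Integrating over $[0,r]$ gives $\|W\|_r\to0$. Therefore $\|Z\|_r\leq\|W\|_r+\|R'\|_r\to0$.
\end{proof}

\subsection{Counting sign changes}
\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Assume (ii). For $K=2$ we take hypercubes, and for $K=2n\geq4$ we take $X_{n,q}$ with $q\to\infty$. Then (i) holds by Theorem~\ref{thm:counter} and \eqref{eq:eff}.

Conversely, take a sequence as in (i), and pass to a subsequence as above. We write $K$ for $K_j$, and $K_*$ for its limit. Suppose that $K_*$ is not a positive even integer, and put $n=\lfloor K_*/2\rfloor$. Then $K_*<2n+2$, and either $n=0$ or $K_*>2n$. So there is $\eta\in(0,1)$ such that, far enough along the sequence,
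\begin{equation}\label{eq:eta}
 \frac{2K}{1-\eta}<(n+1)(2-\eta)^2,\qquad\frac{n(2+\eta)^2}K\leq2-\eta.
\end{equation}
Fix $t\in\mathcal T$ with $e^{-2(t-1)}\leq\eta$. For an oriented edge $(x,y)$ and $u\in[0,1]$, let
\[
 g_u=e^{t-u}P_{t-u}\sigma_{xy}.
\]
Then $|g_u|\leq e^t$, and $|\nabla g_u|^2\leq2K/(1-\eta)$ by \eqref{eq:rev}. Moreover, $g_u-\sigma_{xy}=\nabla_{xy}(e^{t-u}P_{t-u}d-d)$. Hence \eqref{eq:norm}, \eqref{eq:small} and Proposition~\ref{prop:transpose} imply
\begin{equation}\label{eq:binary}
 \xi(u):=\bigl\langle P_u\bigl(\bigl||g_u|-1\bigr|\bigr)(x)\bigr\rangle\to0\qquad\text{for }u\in\mathcal T\cap(0,1).
\end{equation}

Define
\[
 \psi(z)=\eta^{-2}(1-z^2)^2-z^2,\qquad\Psi(u)=\bigl\langle P_u(\psi(g_u))(x)\bigr\rangle.
\]
Let $Q$ be the polynomial given by $\psi(z+v)-\psi(z)-\psi'(z)v=v^2Q(z,v)$. Since $\partial_ug_u=-g_u-Lg_u/K$, we have $\Psi'(u)=\langle P_uJ_u(x)\rangle$, where
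\[
 J_u(o)=-z\psi'(z)+\frac1K\sum_{o'\sim o}v_{o'}^2\,Q(z,v_{o'}),\qquad z=g_u(o),\quad v_{o'}=\nabla_{oo'}g_u.
\]
Let $z_0\in\{-1,1\}$ be nearest to $z$. The numbers $z$ and $v_{o'}$ lie in a fixed compact interval, and $K^{-1}\sum_{o'}v_{o'}^2\leq2/(1-\eta)$. So replacing $z$ by $z_0$ changes $J_u(o)$ by at most $C\bigl||z|-1\bigr|$, where $C$ depends only on $\eta$ and $t$. We compute
\[
 -z_0\psi'(z_0)=2,\qquad Q(z_0,v)=\eta^{-2}(2+z_0v)^2-1.
\]
Thus $Q(z_0,v)\geq-1$, and $Q(z_0,v)$ is negative only if $2-\eta<|v|<2+\eta$. By the first inequality in \eqref{eq:eta}, this happens for at most $n$ of the numbers $v_{o'}$. By the second,
\[
 J_u(o)\geq2-\frac{n(2+\eta)^2}K-C\bigl||z|-1\bigr|\geq\eta-C\bigl||g_u(o)|-1\bigr|.
\]
For $u_1<u_2$ in $\mathcal T\cap(0,1)$, it follows that
\[
 \Psi(u_2)-\Psi(u_1)\geq\eta(u_2-u_1)-C\int_{u_1}^{u_2}\xi(u)\,du.
\]
By \eqref{eq:binary}, both $\Psi(u_1)$ and $\Psi(u_2)$ tend to $\psi(\pm1)=-1$. The integral tends to zero by dominated convergence. This is a contradiction.
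\end{proof}

\section{Application}
\subsection{Radius and self-centered graphs}
\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Choose $o$ with $m(o)\leq\deff(G)$. Averaging the triangle inequality gives $d(o,o')\leq m(o)+m(o')$ for every $o'$, and $m(o')\leq D/K$ by Proposition~\ref{prop:deficit}. Hence
\begin{equation}\label{eq:rad}
 \rad(G)\leq\deff(G)+\frac DK.
\end{equation}
The radius bound now follows from Theorem~\ref{thm:main}. By \eqref{eq:rad} and \eqref{eq:eff}, if $K_j\rad(G_j)/(2D_j)\to1$, then $K_j\deff(G_j)/D_j\to1$, so Theorem~\ref{thm:quant} applies. Conversely, the hypercubes and the graphs $X_{n,q}$ are self-centered, and so every positive even integer occurs as a limit. Finally, fixing $n$ with $2n-1\geq K_0$ and letting $q\to\infty$ in Theorem~\ref{thm:counter}(ii) shows that the exponent cannot be increased.
\end{proof}

\subsection{Equality in the conjectured bound}
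It is asked in \cite[Section~1]{CKKLMP} whether every self-centered regular graph attaining equality in \eqref{eq:conj} is a Cartesian product of hypercubes, cocktail party graphs, Johnson graphs $J(2n,n)$, even-dimensional demi-cubes, and Gosset graphs. In such a product, each vertex has a unique farthest vertex. The answer is negative.

\begin{example}\label{ex:equality}
Let $X=X_{2,3}$ have degree $D$ and diameter $b$. By its construction, $\mathcal K(X)\geq11/3$ and $D\leq7b/3$. So $j=5b-2D$ is a positive integer. Let $G$ be the Cartesian product of three copies of $X$ and $j$ copies of $K_5$. It is vertex-transitive, with diameter $3b+j$ and degree $3D+4j=\frac52(3b+j)$. The curvature of a Cartesian product is the minimum of the curvatures of its factors, and $\mathcal K(K_5)=7/2$; see \cite{CLP}. Hence $\mathcal K(G)=7/2$, and $G$ attains equality in \eqref{eq:conj}. Because of the factor $K_5$, each vertex of $G$ has at least four farthest vertices.
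\end{example}

\end{document}
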